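\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Analysis of Min-max Submodular Ranking\\ for Multiple Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In min-max submodular ranking, $k$ agents hold weighted submodular functions on the same $n$ elements, and one ordering must make the largest weighted cover time of an agent small. Chen, Im, Moseley, Xu and Zhang proved that their balanced adaptive greedy algorithm has approximation ratio $O(\ln(1/\epsilon)\log(\min\{n,W\})\log k)$, where $\epsilon$ is the smallest non-zero marginal value and $W$ is the largest total weight of an agent.

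We give a short, self-contained proof of this theorem for the same algorithm. Each round of the algorithm is an ordinary single-agent greedy run, so the theorem reduces to one inequality about such runs and a count of the rounds. A few more lines turn the same inequality into an $O(\ln(1/\epsilon)\log k)$-approximation by a simpler algorithm.
\end{abstract}

\section{Introduction}

Submodular ranking, due to Azar and Gamzu~\cite{AG}, asks for an ordering of a ground set under which a given family of monotone submodular functions reach their thresholds early, on weighted average. Chen, Im, Moseley, Xu and Zhang~\cite{CIMXZ} introduced a fair version, in which the functions are divided among agents and an ordering is judged by the agent it serves worst. Their applications include a common sequence of diagnostic tests for several populations and a common list of search results for several groups of users. This note simplifies the proof of their main theorem.

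\subsection{Problem Definition}

An instance of \emph{min-max submodular ranking for multiple agents} (SRMA) has a ground set $U=[n]$ and agents $1,\dots,k$. Agent $i$ owns a finite family $\cF_i$ of monotone submodular functions $f:2^U\to[0,1]$, each with $f(U)=1$ and a weight $w_f\ge 1$. Copies of a function count as different functions. A set $S$ \emph{covers} $f$ if $f(S)=1$. Constant functions play no role, so we assume $f(\emptyset)<1$. Let $\epsilon$ be the smallest positive value of $f(S')-f(S)$ over all functions $f$ and sets $S\subseteq S'$, and put
\[
\alpha:=1+\ln\frac1\epsilon,\qquad W:=\max_{i\in[k]}\sum_{f\in\cF_i}w_f .
\]
As usual, a logarithm inside $O(\cdot)$ is taken to be at least $1$.

For a permutation $\pi$ of $U$, let $\pi_t$ be the set of its first $t$ elements, and let $\cov(f,\pi)$ be the least $t$ such that $\pi_t$ covers $f$. Write $r_i(S)$ for the total weight of the functions in $\cF_i$ that $S$ does not cover. The cost of agent $i$ is
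\[
\cost_i(\pi):=\sum_{f\in\cF_i}w_f\cdot\cov(f,\pi)=\sum_{t=1}^{n}r_i(\pi_{t-1}).
\]
In other words, agent $i$ \emph{pays} $r_i(S)$ whenever an element is appended to the current prefix $S$. We want to minimize $\max_i\cost_i(\pi)$. Fix an optimal permutation $\pi^*$, with value $\opt$. Cover times are at least $1$, so $\opt\ge W$.

\subsection{Our Contributions}

We reprove that balanced adaptive greedy is an $O(\ln(1/\epsilon)\log(\min\{n,W\})\log k)$-approximation (Theorem~\ref{thm:main}). The proof in~\cite{CIMXZ} forms a residual instance for every phase and selects a prefix of that instance's optimal ordering for every round. It compares the round with the prefix through two technical lemmas, and then relates the prefix lengths to $\opt$.

We need none of these objects. During a round, the algorithm is the single-agent greedy algorithm applied to a pool of agents, so the \emph{average} agent in the pool pays $O(\alpha)\cdot\opt$. At every step of the round, \emph{every} agent pays at most twice that average. Hence a round costs each agent $O(\alpha)\cdot\opt$, and it only remains to count rounds. The single-agent bound is itself proved in full, by adding up one inequality per step (Lemma~\ref{lem:greedy}).

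This view also shows how to remove the factor $\log(\min\{n,W\})$. A greedy ordering for a pool is good for half of its agents, so $1+\lfloor\log_2k\rfloor$ greedy orderings serve everyone, and they can be interleaved. The resulting ratio is at most $8\alpha(1+\log_2k)$ (Theorem~\ref{thm:interleave}).

\subsection{Related Works}

\paragraph{Submodular Ranking.}
The normalized greedy rule, its $O(\alpha)$ guarantee for one agent, and the logarithmic bound on the total gain of a function are due to Azar and Gamzu~\cite{AG}. Their analysis extends the histogram argument of Feige, Lov\'asz and Tetali~\cite{FLT}. Im, Nagarajan and van der Zwaan~\cite{INZ} shortened it by comparing uncovered weights at geometrically spaced times. Al-Thani, Cui and Nagarajan~\cite{ACN} compared them at all times and obtained the ratio $4\alpha$ in a more general stochastic model. Lemma~\ref{lem:greedy} is this known guarantee, stated for a partial run from an arbitrary set. Its proof is a condensed, discrete form of the argument of~\cite{ACN}.

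\paragraph{Multiple Agents.}
Algorithm~\ref{alg:bag}, Theorem~\ref{thm:main} and the way we count phases and rounds come from~\cite{CIMXZ}, whose proof is the only earlier one we know. That paper applies the single-agent guarantee to the pool of all agents in its warm-up, at a loss of a factor $k$, but does not use it to analyze its main algorithm. It also interleaves $O(\log k)$ randomly rounded LP solutions for the special case of generalized min-sum set cover. Section~\ref{sec:interleave} borrows this interleaving and combines it with the standard covering argument that discards half of the remaining demands at a time.

\section{Warm-up: Normalized Greedy on a Pool of Agents}

The \emph{gain} of an element $e$ for a function $f$ at a set $S$ is
\[
g_f(S,e):=\frac{f(S\cup\{e\})-f(S)}{1-f(S)}\in[0,1]
\]
if $f(S)<1$, and $g_f(S,e):=0$ otherwise. For a non-empty pool $A\subseteq[k]$ of agents, let $\cF_A$ consist of all their functions, and define
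\[
r_A(S):=\sum_{i\in A}r_i(S),\qquad F_A(S,e):=\sum_{f\in\cF_A}w_f\cdot g_f(S,e).
\]
A \emph{greedy step for $A$} adds to $S$ an element $e\notin S$ of largest \emph{score} $F_A(S,e)$, with ties broken arbitrarily. Elements of $S$ have score $0$, so the chosen score is the largest in all of $U$.

\begin{lemma}\label{lem:greedy}
Let $S_0\subseteq U$ be any set, and let $S_t=S_{t-1}\cup\{e_t\}$, $t=1,\dots,\ell$, be greedy steps for $A$. Then
\[
C:=\sum_{t=1}^{\ell}r_A(S_{t-1})\le 4\alpha\cdot|A|\cdot\opt .
\]
\end{lemma}

\begin{proof}
Let $G_t:=F_A(S_{t-1},e_t)$. For $f\in\cF_A$, let $c_f$ be the number of steps that begin with $f$ uncovered. These are the first $c_f$ steps, and $C=\sum_{f\in\cF_A}w_fc_f$.

Fix $f$ and put $x_t:=1-f(S_t)$. For $t<c_f$ we have $x_t\ge\epsilon$, and step $t$ gains $1-x_t/x_{t-1}\le\ln(x_{t-1}/x_t)$ for $f$. These logarithms telescope to at most $\ln(1/\epsilon)$. Step $c_f$ gains at most $1$, and later steps gain nothing. So $f$ gains at most $\alpha$ in total, all of it at times $t\le c_f$, and therefore
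\begin{equation}\label{eq:upper}
\sum_{t=1}^{\ell}t\,G_t\le\sum_{f\in\cF_A}w_f\cdot\alpha c_f=\alpha C .
\end{equation}

Now fix $t$, and let $P$ be the set of the first $\lfloor t/(2\alpha)\rfloor$ elements of $\pi^*$. If $f$ is covered by $P$ but not by $S_{t-1}$, submodularity gives $\sum_{e\in P}g_f(S_{t-1},e)\ge1$. Such functions in $\cF_A$ thus have total weight at most $\sum_{e\in P}F_A(S_{t-1},e)\le|P|\cdot G_t$. Any function not covered by $P$ has $t<2\alpha\cdot\cov(f,\pi^*)$. Hence
\begin{equation}\label{eq:step}
r_A(S_{t-1})\le\frac{t\,G_t}{2\alpha}+\sum_{f\in\cF_A}w_f\cdot\mathbf{1}\big[t<2\alpha\cdot\cov(f,\pi^*)\big].
\end{equation}
Summing \eqref{eq:step} over $t$ and using \eqref{eq:upper}, we get
\[
C\le\frac C2+2\alpha\sum_{i\in A}\cost_i(\pi^*)\le\frac C2+2\alpha\cdot|A|\cdot\opt.\qedhere
\]
\end{proof}

\section{Balanced Adaptive Greedy for SRMA}

Let $B_p:=(2/3)^p\,W$ for $p\ge0$, and let $H_p(S):=\{i\in[k]: r_i(S)>B_p\}$ be the set of agents above this baseline. The set $H_p(S)$ can only shrink as $S$ grows. \emph{Phase} $p$ of the algorithm runs until it is empty. A phase is divided into \emph{rounds}. Each round takes the agents currently above the baseline as its pool, and makes greedy steps for this pool until fewer than three quarters of them remain above it.

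Algorithm~\ref{alg:bag} is Algorithm~1 of~\cite{CIMXZ} in our notation.\footnote{We read two loop conditions of the printed pseudocode as the accompanying text intends. The condition $|A_{p,q}|\ge0$ means $|A_{p,q}|>0$. A phase that starts with no agent above its baseline is empty, and does not end the algorithm.}

\begin{algorithm}[ht]
\caption{Balanced Adaptive Greedy~\cite{CIMXZ}}
\label{alg:bag}
\begin{algorithmic}[1]
\STATE $S\leftarrow\emptyset$; $\pi\leftarrow$ the empty sequence; $p\leftarrow1$.
\WHILE{some function is not covered by $S$}
  \WHILE{$H_p(S)\ne\emptyset$}
    \STATE $A\leftarrow H_p(S)$. \COMMENT{a new round of phase $p$}
    \WHILE{$|H_p(S)|\ge\frac34|A|$}
      \STATE Make a greedy step for $A$, adding the chosen element to $S$ and to the end of $\pi$.
    \ENDWHILE
  \ENDWHILE
  \STATE $p\leftarrow p+1$.
\ENDWHILE
\RETURN $\pi$, followed by the unused elements in any order.
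\end{algorithmic}
\end{algorithm}

\section{Analysis}

\begin{theorem}[Chen, Im, Moseley, Xu and Zhang~\cite{CIMXZ}]\label{thm:main}
Algorithm~\ref{alg:bag} is an $O(\ln(1/\epsilon)\log(\min\{n,W\})\log k)$-approximation for SRMA. More precisely, every agent has cost at most
\[
\Big(8\alpha\,\big(1+\log_{3/2}\min\{n,W\}\big)\big(1+\log_{4/3}k\big)+1\Big)\cdot\opt .
\]
\end{theorem}

The theorem rests on the following key lemma. We deduce the theorem first and prove the lemma afterwards.

\begin{lemma}\label{lem:round}
In any one round, every agent pays at most $8\alpha\cdot\opt$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Within a phase, each pool is non-empty and has less than $3/4$ of the size of the previous one. So a phase has at most $1+\log_{4/3}k$ rounds. By Lemma~\ref{lem:round}, the first $1+\lfloor\log_{3/2}\min\{n,W\}\rfloor$ phases cost each agent at most the first term of the stated bound.

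After these phases, $r_i(S)<W/\min\{n,W\}$ for every agent $i$. If $W\le n$, then $r_i(S)<1$, so all functions are covered and nothing more is paid. Otherwise $r_i(S)<W/n$, and the at most $n$ remaining steps cost agent $i$ at most $W\le\opt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Consider a round of phase $p$ with pool $A$ and $\ell$ steps, and let $S$ be the current set before any one of these steps. At least $\frac34|A|$ agents of $A$ are above the baseline, so $r_A(S)\ge\frac34|A|\,B_p$. Lemma~\ref{lem:greedy} then gives
\[
\ell\cdot\tfrac34|A|\,B_p\le4\alpha\cdot|A|\cdot\opt .
\]
Every agent $i\in[k]$ has $r_i(S)\le B_{p-1}=\frac32B_p$, because phase $p-1$ has ended (or, for $p=1$, because $B_0=W$). So agent $i$ pays at most $\ell\cdot\frac32B_p\le8\alpha\cdot\opt$ in the round.
\end{proof}

\section{Interleaved Greedy and an Improved Ratio}
\label{sec:interleave}

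The phases of Algorithm~\ref{alg:bag} keep the agents balanced at every step. Algorithm~\ref{alg:interleave} does without them, by serving different agents with different orderings.

\begin{algorithm}[ht]
\caption{Interleaved Greedy}
\label{alg:interleave}
\begin{algorithmic}[1]
\STATE $A\leftarrow[k]$; $h\leftarrow0$.
\WHILE{$A\ne\emptyset$}
  \STATE $h\leftarrow h+1$; let $\sigma_h$ be the permutation produced by $n$ greedy steps for $A$, starting from $\emptyset$.
  \STATE Remove from $A$ the $\lceil|A|/2\rceil$ agents $i$ with the smallest $\cost_i(\sigma_h)$.
\ENDWHILE
\RETURN the sequence $\sigma_1(1),\dots,\sigma_h(1),\sigma_1(2),\dots,\sigma_h(2),\dots$ with repeated occurrences deleted.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:interleave}
Algorithm~\ref{alg:interleave} is an $8\alpha(1+\log_2k)$-approximation for SRMA.
\end{theorem}

\begin{proof}
Each iteration at least halves $|A|$, so $h\le1+\log_2k$ at the end. Suppose agent $i$ is removed in iteration $q$, from the pool $A$. By Lemma~\ref{lem:greedy}, the costs of the agents of $A$ under $\sigma_q$ add up to at most $4\alpha\cdot|A|\cdot\opt$. At least half of these agents, namely $i$ and all those that are kept, have cost at least $\cost_i(\sigma_q)$. Hence $\cost_i(\sigma_q)\le8\alpha\cdot\opt$.

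For every $t$, the first $t$ elements of $\sigma_q$ occupy positions at most $ht$ in the output $\pi$. Thus $\cov(f,\pi)\le h\cdot\cov(f,\sigma_q)$ for every $f$, and $\cost_i(\pi)\le8\alpha h\cdot\opt$.
\end{proof}

\section{Conclusion}

The guarantee of balanced adaptive greedy follows from the single-agent greedy bound, applied once in each round. Applying the same bound to complete orderings and interleaving them removes the dependence on $n$ and $W$. SRMA is NP-hard to approximate within $c\,(\ln(1/\epsilon)+\log k)$ for some constant $c>0$~\cite{CIMXZ}. Theorem~\ref{thm:interleave} gives the product of these two logarithms, so it matches the lower bound up to a constant factor when either $k$ or $\epsilon$ is constant. We do not settle whether their sum can be achieved in general.

\begin{thebibliography}{9}

\bibitem{ACN}
H.~Al-Thani, Y.~Cui and V.~Nagarajan.
Minimum cost adaptive submodular cover.
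arXiv:2208.08351.

\bibitem{AG}
Y.~Azar and I.~Gamzu.
Ranking with submodular valuations.
In \emph{Proceedings of SODA}, pages 1070--1079, 2011. arXiv:1007.2503.

\bibitem{CIMXZ}
Q.~Chen, S.~Im, B.~Moseley, C.~Xu and R.~Zhang.
Min-max submodular ranking for multiple agents.
In \emph{Proceedings of AAAI}, 2023. arXiv:2212.07682.

\bibitem{FLT}
U.~Feige, L.~Lov\'asz and P.~Tetali.
Approximating min sum set cover.
\emph{Algorithmica}, 40:219--234, 2004.

\bibitem{INZ}
S.~Im, V.~Nagarajan and R.~van der Zwaan.
Minimum latency submodular cover.
\emph{ACM Transactions on Algorithms}, 13(1), 2016. arXiv:1110.2207.

\end{thebibliography}

\end{document}
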